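# Superlattice Potential and Fermi Surface of Si(111)√21×√21-(Ag+Au) to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

A superlattice potential $U$ is commonly obtained from a photoemission minigap $E_g$ by the two-band rule $U=E_g/2$, which gives 55 meV for Si(111)√21×√21-(Ag+Au). This rule is replaced by three results that hold to all orders in the potential. The first is a sharp inequality between gap and coupling, valid for any finite set of coupled bands. The second is a closed equation for all bands and Fermi lines of the √21×√21 lattice, for any host dispersion and any on-site potential with threefold symmetry. The third expresses the amplitude and phase of that potential through three levels at the zone corner. For a parabolic host band the measured 110 meV gap implies $U\ge 46.7$ meV and is reproduced by potentials as different as 47 and 71 meV. The three-adatom structure gives 51 meV and a zone-corner splitting of 165 meV.

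## 1. Introduction

An ordered overlayer changes a two-dimensional metal by folding its Fermi surface and opening gaps where the folded bands cross. The size and shape of the resulting pockets depend on the superlattice potential, which photoemission does not measure directly. It has to be inferred from band splittings.

Crain et al. [1] resolved a minigap of 110 meV on Si(111)√21×√21-(Ag+Au) and converted it to a potential of 55 meV with a two-band model. Later work examined the stability of this phase with nearly-free-electron and pseudopotential models [2]. Positron diffraction found three adatoms per cell for the Ag version [3] and placed the Au adatoms at the centers of the large Ag triangles [4].

The same inference is now central to moiré materials, where the potential is usually truncated to one shell of harmonics with an amplitude and a phase [5]. Rossi et al. [6] derive perturbative relations for a one-dimensional three-wave model and treat a two-dimensional seven-wave model numerically. Gatti et al. [7] obtain amplitude and phase by a numerical search. Replica intensities have also been used [8], but they depend on matrix elements. Two underlying ideas are much older and come from diffraction: remote beams correct a two-beam coupling [9], and three-beam conditions reveal phases [10, 11].

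Here we obtain relations that need neither an expansion in the potential nor a numerical search. We first determine the largest gap that a given coupling can produce. We then solve the direct and inverse problems for the √21×√21 lattice, using the fact that its cell contains exactly seven host cells. All numbers follow from the formulas below and the data of Ref. [1].

## 2. Model

The host is the metallic band of Si(111)√3×√3-Ag, with one orbital per √3×√3 cell. Its dispersion $\varepsilon(\mathbf p)$ is arbitrary apart from threefold symmetry. The adatoms shift the site energies in a pattern with √21×√21 periodicity and threefold symmetry. The size of the shifts is unrestricted.

We measure wave vectors in units of $K_h=0.630$ Å⁻¹, the distance to the corner of the host zone, which lies along $y=[11\bar2]$. For one domain the reciprocal superlattice is generated by

$$\mathbf G_1=(\sqrt3,\,9)/14,\qquad \mathbf G_2=(5\sqrt3,\,3)/14 .$$

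The host reciprocal lattice is generated by $2\mathbf G_1+\mathbf G_2$ and $3\mathbf G_2-\mathbf G_1$. Modulo this lattice, $l\mathbf G_1+l'\mathbf G_2$ is specified by the label $j=l+5l'$ mod 7. The six shortest vectors carry the labels 1, 5, 4, 6, 2, 3, which exhaust the nonzero residues. Hence there are no independent higher harmonics, and exactly seven waves $\mathbf k-j\mathbf G_1$ are coupled.

A threefold rotation permutes the seven classes of sites and must fix one, which we take as the origin. Label the sites by $e^{-i\mathbf G_1\cdot\mathbf r_n}=\zeta^n$, where $\zeta=e^{2\pi i/7}$. The rotations multiply labels by 2 or 4, so their orbits are $\{0\}$, $A=\{1,2,4\}$ and $B=\{3,5,6\}$. Let $\chi$ equal $0$, $+1$ and $-1$ on these sets. The most general symmetric potential is

$$w_n=\bar w+7\tau\,\delta_{n0}+\sqrt7\,\sigma\,\chi(n).$$

With the Gauss sum $\sum_n\chi(n)\zeta^{nj}=i\sqrt7\,\chi(j)$, the Hamiltonian becomes

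$$H(\mathbf k)=\mathrm{diag}(\varepsilon_j+\bar w)+\tau\,\mathbf 1\mathbf 1^T+i\sigma Q,\qquad Q_{jl}=\chi(l-j). \tag{1}$$

Here $\varepsilon_j=\varepsilon(\mathbf k-j\mathbf G_1)$, and $\mathbf 1$ has all entries equal to one. All 21 pairs of waves are coupled with the same strength $U$, where

$$Ue^{i\varphi}=\tau+i\sigma .$$

This $U$ is the interaction potential of Ref. [1]. Reversing $\sigma$ inverts the potential and conjugates $H$, so energies can determine only $|\varphi|$.

The gap in Ref. [1] was measured at $k_y=0.210$ Å⁻¹ $=K_h/3$. After reduction to the host zone, the waves $j=0,\dots,6$ have squared lengths $(7,7,43,16,43,25,52)/63$ there. For numerical examples we use a parabola with the measured mass $m^*=0.35\,m_e$. The energies above the crossing are then

$$(\Delta_0,\dots,\Delta_6)=(0,0,4,1,4,2,5)\,\delta,\qquad \delta=\frac{\hbar^2K_h^2}{14m^*}=0.617\ \text{eV}. \tag{2}$$

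## 3. Fermi Surface and Band Splittings

We treat in turn the minigap, the full band structure and the zone corner.

### 3.1 The minigap

The first result does not depend on the model of Section 2. Let $H$ be any finite Hermitian matrix whose off-diagonal elements have modulus at most $U>0$. Measure energies from the crossing, so that the diagonal elements are $\Delta_0=\Delta_1=0$ and $\Delta_j\ne0$ otherwise. Suppose $m$ of them are negative. With the eigenvalues in increasing order, the minigap is $E_g=E_{m+2}-E_{m+1}$.

Let $J_\pm$ be the set of indices with $\pm\Delta_j\ge0$, and define $\xi_\pm>0$ by

$$U\sum_{j\in J_\pm}\frac1{|\Delta_j|+\xi_\pm}=1 .$$

Then

$$E_g\le \xi_++\xi_--2U. \tag{3}$$

If no level lies below the crossing, $\xi_-=2U$ and Eq. (3) is equivalent to

$$\boxed{\;U\ \ge\ \Big[\frac2{E_g}+\sum_{j\ge2}\frac1{\Delta_j+E_g}\Big]^{-1}\;} \tag{4}$$

The right side reduces to $E_g/2$ when the remote levels are dropped.

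*Derivation.* For a unit vector $c$ supported on $J_+$,

$$c^\dagger Hc\ \ge\ \sum_j(\Delta_j+U)|c_j|^2-U\Big(\sum_j|c_j|\Big)^2 .$$

The Cauchy–Schwarz inequality and the definition of $\xi_+$ give

$$U\Big(\sum_j|c_j|\Big)^2\le\sum_j(\Delta_j+\xi_+)|c_j|^2 .$$

Thus $c^\dagger Hc\ge U-\xi_+$ on a subspace of codimension $m$. The min–max principle [12] yields $E_{m+1}\ge U-\xi_+$. The same argument for $-H$ gives $c^\dagger Hc\le\xi_--U$ on the $(m+2)$-dimensional subspace belonging to $J_-$. Therefore $E_{m+2}\le\xi_--U$, and subtraction proves Eq. (3).

*Sharpness.* For $m=0$, set all off-diagonal elements equal to $-U$. The vector $c_j=1/(\Delta_j+\xi_+)$ has eigenvalue $U-\xi_+$, and $(1,-1,0,\dots)$ has eigenvalue $U$. These are the lowest two, because $c^\dagger Hc\ge U$ for unit vectors with $\sum c_j=0$. Equality therefore holds in Eq. (4) at every strength. In any commensurate one-band superlattice this matrix describes one attractive site per cell.

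For $m>0$, keep the value $-U$ within $J_+$. Use $+U$ within $J_-$, except for $-U$ in row and column 1, and set the remaining couplings to zero. The vector above still has eigenvalue $U-\xi_+$. The vector $1/(|\Delta_j|+\xi_-)$ on $J_-$, with component 1 reversed, has eigenvalue $\xi_--U$. Only these two eigenvalues tend to zero with $U$, so Eq. (3) is an equality for all sufficiently small $U$.

With $E_g=110$ meV and Eq. (2), the bound is $U\ge46.7$ meV. It also holds for nonlocal couplings within the band, with $U$ the largest of them. A weaker bound avoids extrapolating the parabola. All five remote waves lie outside the Fermi circle, so we may assume only that they lie above the Fermi level, $\Delta_j\ge0.29$ eV. This gives $U>32$ meV.

### 3.2 Bands and Fermi surface

We return to Eq. (1) and put $x_j=\varepsilon_j+\bar w-E$ and $y_j=1/x_j$. Let $e_r$ be the elementary symmetric polynomial of degree $r$ in the seven $y_j$. Call the 14 triples $\{j,j+1,j+3\}$ and $\{j,j+2,j+3\}$ cyclic. Let $T_3$ be the sum of the products of the $y_j$ over these triples, and $T_4$ the corresponding sum over their complements. Then

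$$\begin{aligned}\frac{\det(H-E)}{\prod_jx_j}={}&1-\sigma^2e_2+\sigma^4(e_4+8T_4)-49\sigma^6e_6\\&+\tau\big[e_1-\sigma^2(e_3+8T_3)+49\sigma^4e_5-2401\sigma^6e_7\big].\end{aligned} \tag{5}$$

After denominators are cleared, the zeros of Eq. (5) are all seven bands. At $E=E_F$ they are the complete Fermi surface, including every umklapp branch and avoided crossing.

*Derivation.* The matrix $Q$ is skew, with $Q\mathbf 1=0$ and $QQ^T=7I-\mathbf 1\mathbf 1^T$. Bordering it gives Paley's conference matrix [13],

$$C=\begin{pmatrix}0&\mathbf 1^T\\-\mathbf 1&Q\end{pmatrix},\qquad C^{-1}=-C/7,\qquad \det C=7^4 .$$

Its principal minors of odd order vanish, and those of order two equal 1. By Jacobi's identity [12], a principal minor of $C$ equals $\det C$ times the complementary minor of $C^{-1}$. The minors of order six therefore equal 49, and complementary minors of order four are equal.

A minor of order four containing the border and the indices $h,j,l$ is the squared Pfaffian $(Q_{hj}+Q_{jl}+Q_{lh})^2$. It equals 9 if the three signs agree and 1 otherwise. Three elements of $A$ sum to zero mod 7 only as $1+2+4$, so the signs agree exactly for the cyclic triples.

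Now let $M=\mathrm{diag}(x_j)+i\sigma Q$. The determinant formula for a rank-one addition gives

$$\det(H-E)=\det M+\tau\det\begin{pmatrix}0&\mathbf 1^T\\-\mathbf 1&M\end{pmatrix}.$$

Expand both determinants in the $x_j$. For a set $S$ of waves, the coefficient of $\prod_{j\notin S}x_j$ in the first is $(i\sigma)^{|S|}$ times the minor of $C$ on $S$. In the second it is $(i\sigma)^{|S|-1}$ times the minor on $S$ and the border. Inserting the values above proves Eq. (5).

Three adatoms on equivalent host sites must occupy $A$ or $B$ if the structure has threefold symmetry. Suppose each lowers its own site by $W$. The matrix of the potential then has diagonal elements $-3W/7$ and off-diagonal elements $-W\eta/7$ or their conjugates, where

$$\eta=\zeta+\zeta^2+\zeta^4=(-1+i\sqrt7)/2 .$$

Consequently $U=\sqrt2\,W/7$ and $|\varphi|=\arctan\sqrt7=69.3^\circ$. Geometry alone fixes the phase.

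This potential has rank three, which shortens the secular equation. Since $|\eta|^2=2$, $2\,\mathrm{Re}\,\eta^3=5$ and $2\,\mathrm{Re}\,\eta^2\bar\eta=-2$, its principal minors follow directly. With $u=W/7$ they are $-3u$ at order one and $7u^2$ at order two. At order three they are $-14u^3$ for cyclic triples and $-7u^3$ for the others. Redefining $y_j=1/(\varepsilon_j-E)$, we obtain

$$1-3u\,e_1+7u^2e_2-7u^3(e_3+T_3)=0. \tag{6}$$

Four adatoms on the complementary sites obey the same equation with $u<0$, up to a constant energy shift.

### 3.3 The zone corner

The corner of the host zone folds onto a corner of the superlattice zone. Choose $\mathbf k=(0,1)$. The three waves in $A$ then have a common energy $a$, those in $B$ have energy $b$, and wave 0 has energy $c$. Their reduced squared lengths are $1/7$, $4/7$ and 1. We assume $a<b<c$ and write $L=b-a$ and $L'=c-a$. The parabola gives $L=3\delta$ and $L'=6\delta$.

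The level $a$ splits into three, one for each representation of the permutation $j\to2j$. Call the lowest level of the symmetric representation $E_\circ$ and those of the other two $E_\pm$. By min–max, these are the three lowest levels whenever $\max w_n-\min w_n<L$. Define

$$s=|E_+-E_-|,\qquad \rho=L\sqrt{\frac{3(L^2-s^2)}{3L^2-7s^2}},$$

$$x_a=\tfrac12(E_++E_-+\rho-L)-E_\circ,\qquad x_b=x_a+L,\qquad x_c=x_a+L' .$$

For every strength of the potential,

$$\boxed{\;|\sigma|=\frac{\rho\,s}{2\sqrt3\,L},\qquad \tau=\frac{\sigma^2(3x_a+3x_b+x_c)-x_ax_bx_c}{3x_bx_c+3x_ax_c+x_ax_b-49\sigma^2}\;} \tag{7}$$

No denominator vanishes. The three labeled levels, together with $L$ and $L'$, thus determine the whole potential up to a constant and inversion.

*Derivation.* For $z^3=1$, take normalized vectors proportional to $(1,z,z^2)$ on the waves $(1,2,4)$ and on the waves $(6,5,3)$. For $z\neq1$ they are orthogonal to $\mathbf 1$, so $\tau$ drops out. Equation (1) reduces to

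$$H_\pm=\bar w+\begin{pmatrix}a\mp\sqrt3\sigma&-2i\sigma\\2i\sigma&b\pm\sqrt3\sigma\end{pmatrix}.$$

The lower eigenvalues are

$$E_\pm=\bar w+\tfrac12(a+b-R_\pm),\qquad R_\pm=\sqrt{L^2\pm4\sqrt3L\sigma+28\sigma^2}. \tag{8}$$

Let $\rho$ denote $(R_++R_-)/2$ for the moment. The difference and sum of $R_\pm^2$ give

$$\rho s=2\sqrt3L|\sigma|,\qquad \rho^2+s^2=L^2+28\sigma^2 .$$

Eliminating $\sigma$ yields $\rho^2(3L^2-7s^2)=3L^2(L^2-s^2)$, which excludes $7s^2=3L^2$. Since $s$ is continuous in $\sigma$ and vanishes at $\sigma=0$, we always have $7s^2<3L^2$. This establishes the formulas for $\rho$ and $|\sigma|$. Equation (8) also shows that $x_a=a+\bar w-E_\circ$.

For $z=1$ we add wave 0 as a third basis vector. In this block

$$\mathbf 1=\begin{pmatrix}\sqrt3\\\sqrt3\\1\end{pmatrix},\qquad Q=\begin{pmatrix}0&1&-\sqrt3\\-1&0&\sqrt3\\\sqrt3&-\sqrt3&0\end{pmatrix}.$$

With $X=\mathrm{diag}(x_a,x_b,x_c)$, the matrix $N=X+\tau\mathbf 1\mathbf 1^T+i\sigma Q$ is singular, so

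$$x_ax_bx_c-\sigma^2(3x_a+3x_b+x_c)+\tau\,(3x_bx_c+3x_ax_c+x_ax_b-49\sigma^2)=0. \tag{9}$$

It remains to show that the coefficient of $\tau$, which equals $\mathbf 1^T\mathrm{adj}(N)\mathbf 1$, is nonzero. Suppose it vanished. Then $N$ would have a null vector $\psi$ with $\mathbf 1^T\psi=0$. For a one-dimensional kernel this follows from $\mathrm{adj}\,N\propto\psi\psi^\dagger$, and for a larger kernel it is automatic.

Multiplying $N\psi=0$ by $\mathbf 1^T$ gives $\mathbf 1^TX\psi=0$. Being orthogonal to the independent real vectors $\mathbf 1$ and $X\mathbf 1$, $\psi$ can be chosen real. The real part of $N\psi=0$ then reads $X\psi=0$. The diagonal entries of $X$ are distinct, so $\psi$ has only one nonzero component. This contradicts $\mathbf 1^T\psi=0$ and completes the proof of Eq. (7).

## 4. Discussion

The measured gap does not single out one value of $U$. Table 1 lists the four nontrivial symmetric ways of lowering sites by a common amount $W$, up to inversion. Each is adjusted to give $E_g=110$ meV. The amplitudes range from 15% below to 29% above the two-band value, and the first row attains the bound (4).

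**Table 1** Potentials that reproduce the 110 meV gap with the parabolic host band. The last column gives the lower and upper spacing of the three zone-corner levels, from Eqs. (8) and (9). Energies are in meV.

| Lowered sites | Phase | $W$ | $U$ | Corner spacings |
|---|---|---|---|---|
| One, $\{0\}$ ᵃ | 180° | 327 | 47 | 153, 0 |
| **Three, $A$** ᵇ | **69.3°** | **253** | **51** | **136, 28** |
| Four, $\{0\}\cup B$ ᵇ | 110.7° | 311 | 63 | 35, 167 |
| Six, $A\cup B$ ᵃ | 0° | 495 | 71 | 0, 185 |
| Two-band model [1] | – | – | 55 | – |

ᵃ Here $\sigma=0$, one gap edge stays at $\varepsilon_0+\bar w$, and Eq. (5) gives $1/U=2/E_g+\sum_{j\ge2}(E_g\pm\Delta_j)^{-1}$. The upper sign is for one site.

ᵇ Equation (6) has the roots $E-\varepsilon_0=-0.2794\delta$ and $-0.1010\delta$ for $u=0.0586\delta$. For $u=-0.0720\delta$ it has the roots $0.1033\delta$ and $0.2814\delta$.

The origin of this spread is visible at second order. The effective coupling $H_{01}-\sum_{j\ge2}H_{0j}H_{j1}/\Delta_j$ [9] gives

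$$E_g=2U-2U^2\Big[\Big(\frac1{\Delta_3}+\frac1{\Delta_5}\Big)\cos3\varphi+\Big(\frac1{\Delta_2}+\frac1{\Delta_4}+\frac1{\Delta_6}\Big)\cos\varphi\Big]+O(U^3).$$

The quadratic term involves the unknown phase and the unoccupied dispersion. The corner splitting $s$ has no quadratic term, because $E_+-E_-$ is odd in $\sigma$ and independent of $\tau$. For three or four adatoms, Eq. (7) reduces to

$$U=\sqrt{2/21}\;s\;\frac{\rho}{L}.$$

At $s=165$ meV the factor $\rho/L$ lies between 1 and 1.02 for every host band with $L\ge1$ eV, compared with $L=1.85$ eV for the parabola. Within the model, the corner therefore fixes $U$ to 2% with almost no knowledge of the unoccupied band.

The three-adatom row is the one suggested by diffraction [3, 4] and by the count of $3.0\pm0.2$ electrons in Ref. [1]. Its site energies vary by 0.25 eV, about a third of the occupied band width.

The corner levels of this structure should be visible in photoemission. At $\mathbf k=0$ the six remote waves are degenerate at $3\delta$, and the band minimum follows from a 2×2 problem. Relative to the bare minimum it lies at

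$$\tfrac12\Big[3\delta-W-\sqrt{(3\delta-W)^2+36\,\delta W/7}\Big]=-0.190\,\delta .$$

Aligning it with the measured $-0.78$ eV places the corner levels near $-0.26$, $-0.12$ and $-0.10$ eV, all below $E_F$. The middle one is $E_\circ$. The upper pair is closer than the 40 meV resolution of Ref. [1], but the overall pattern is well within it. Three adatoms give a single level below a close pair, and four give the reverse.

The results differ in generality. Equations (3) and (4) hold for arbitrary couplings. Equations (5) and (6) extend to a multiband host if the potential acts through one local orbital per cell. One replaces $y_j$ by that orbital's diagonal element of the host resolvent at $\mathbf k-j\mathbf G_1$, since only the minors of the potential enter the derivation. Equation (7) and Table 1 require the one-band, on-site model. Changes in hopping and coupling to deeper surface states will modify the numbers, as will the difference between the bare and measured mass.

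Two ambiguities remain. We have not derived an upper bound on $U$ from the minigap alone, so further solutions at stronger coupling are not excluded. Also, if the symmetry of the corner levels is unknown, Eq. (7) gives up to three candidates, one for each choice of $E_\circ$. Structural information or further band energies are then needed to choose among them. The predicted corner levels have not been compared with measured spectra.

## 5. Summary

The two-band rule has been replaced by a sharp inequality that holds at any coupling strength. For the √21×√21 lattice with a threefold-symmetric on-site potential, the whole Fermi surface follows from one closed equation, and three levels at the zone corner give the potential explicitly. The 110 meV gap alone is compatible with both 47 and 71 meV. The three-adatom structure reproduces it with $U=51$ meV and predicts corner spacings of 136 and 28 meV, which offer a direct photoemission test.
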